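\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Circ}{\mathbb S}
\newcommand{\F}{\mathcal F}

\title{A short proof of infinite interchange loops\\ on infinite-mean Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klippel, Lees and M\"onch proved that the interchange process on a surviving Galton--Watson tree with infinite offspring mean has infinite loops for all sufficiently small $\beta>0$. Their proof uses peeling estimates for random surfaces. We give a short, elementary and self-contained proof, which works for every $\beta>0$. The key observation is that random split--merge steps, however many, reduce the probability that two random points share a loop by at most a factor of two.
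\end{abstract}

\section{Introduction}

\paragraph{The model.}
Let $T$ be a locally finite tree with root $o$, and let $\Circ=\mathbb R/\mathbb Z$. Each edge carries an independent Poisson process of \emph{crosses} on $\Circ$, of intensity $\beta$. Write $\P_{T,\beta}$ for their law, which is invariant under rotations of $\Circ$. A particle at $(x,t)$ moves round the circle $\{x\}\times\Circ$ at unit speed. When it meets a cross on an edge $xy$, it jumps to the circle of $y$ and continues from the same time. Its trajectories are the \emph{loops}.

The crosses cut each circle into finitely many arcs, and the motion permutes the arcs. So a particle either moves periodically, or never returns to its starting point and visits infinitely many vertices. Let $L_o$ be the loop through $(o,0)$, and let $|L_o|$ be the number of vertices it visits. Put
\[
\beta_c^{\rm loop}(T)=\inf\{\beta\ge0:\P_{T,\beta}(|L_o|=\infty)>0\}.
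\]
Define $\beta_c^{\rm link}(T)$ in the same way, using the event that $o$ lies in an infinite cluster of edges carrying at least one cross. A loop stays in one cluster, so $0\le\beta_c^{\rm link}\le\beta_c^{\rm loop}$.

\begin{theorem}
Let $T$ be a Galton--Watson tree whose offspring variable $Z$ satisfies $Z<\infty$ almost surely and $\E Z=\infty$. For every fixed $\beta>0$, almost surely on the event that $T$ is infinite,
\[
\P_{T,\beta}(|L_o|=\infty)>0.
\]
In particular, $\beta_c^{\rm loop}(T)=\beta_c^{\rm link}(T)=0$ almost surely on that event.
\end{theorem}

\paragraph{Previous results.}
Infinite loops on regular trees go back to Angel \cite{A}. Betz, Ehlert and Lees \cite{BEL} gave sufficient conditions for a phase transition on Galton--Watson trees. Klippel, Lees and M\"onch \cite{KLM1} showed that $\beta_c^{\rm loop}>\beta_c^{\rm link}$ on survival when $1<\E Z<\infty$, and that the annealed thresholds vanish under a tail condition stronger than $\E Z=\infty$.

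The best previous result is the main theorem of their paper \cite{KLM2}. It is the theorem above for $\beta\in(0,\beta_0)$, where $\beta_0>0$ depends on the offspring law. We know of no other proof. Theirs reduces the problem to the product of a fixed permutation and a uniform matching. It treats that product using the peeling estimates of Budzinski, Curien and Petri \cite{BCP}, a Lyapunov function and a coupling of closure times, and returns to the tree through estimates on Dirichlet spacings.

\paragraph{What is new.}
We remove the restriction $\beta<\beta_0$, and we need none of these tools. As in \cite{KLM2}, the task is to show that a loop sees a positive fraction of the neighbourhood of a vertex of large degree. Seen from that vertex, certain children with two crosses act as uniform split--merge steps. Counting loops shows that macroscopic loops are present on average over the number of steps. Such counting gives no bound at a prescribed number of steps, for which the usual tool is Schramm's multiscale argument \cite{S}. Our new ingredient, Lemma~\ref{half}, is a monotonicity statement up to a factor of two. It turns the averaged bound into the one we need.

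\paragraph{Credit.}
The use of two-cross children as the source of randomness comes from \cite{KLM2}. Renewal at one-cross edges is used in \cite{BELR,KLM2}. The loop count in Lemma~\ref{count} is Berestycki's \cite{B}; see also \cite{P}. Lemma~\ref{few} adapts the bound on short cycles in \cite{S,B}. Exact formulas for probabilities related to the one in Lemma~\ref{half} appear in \cite{BDMS}. The last step of the proof is the standard zero--one law for inherited properties \cite[Chapter~5]{LP}. Everything we need from these arguments is proved below.

\section{Loops on one circle}

A \emph{rewiring} is a permutation $\rho$ of $\Circ$ that moves only finitely many points. A particle runs round $\Circ$ at unit speed and, on arriving at $t$, continues from $\rho(t)$. The moved points cut $\Circ$ into finitely many arcs, which this motion permutes. Thus $\Circ$ is partitioned into finitely many periodic trajectories, the \emph{loops of $\rho$}. Each loop is itself an oriented circle, whose length is its Lebesgue measure. Put
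\begin{align*}
N(\rho)&=\text{the number of loops of }\rho,\\
p(\rho)&=\text{the probability that two independent uniform points share a loop of }\rho.
\end{align*}
A \emph{random swap} is the transposition of two independent uniform points of $\Circ$. In every product of rewirings below, the factors almost surely move disjoint sets of points, so their order is irrelevant.

\begin{lemma}\label{half}
Let $\rho$ be a fixed rewiring and let $\tau_1,\dots,\tau_m$ be independent random swaps. Then
\[
\E\,p(\rho\tau_1\cdots\tau_m)\ge\tfrac12\,p(\rho).
\]
\end{lemma}

\begin{proof}
Take two further independent uniform points $u,v$. Together with the points of the swaps, they form $2m+2$ labelled \emph{marks}. We define two permutations of the labels. Let $\tau$ exchange the two marks of each swap and fix $u$ and $v$. Let $\sigma(x)$ be the next mark after $x$ along its loop of $\rho$. Under $\rho\tau_1\cdots\tau_m$, a particle leaving $x$ travels to $\sigma(x)$ and continues from $\tau\sigma(x)$. It therefore suffices to show that, given that $u,v$ share a loop of $\rho$, they share a cycle of $\tau\sigma$ with probability at least $1/2$.

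Condition on which loop of $\rho$ contains each mark, and suppose that $u,v$ lie on the same loop. Let $A$ be the set of marks on that loop, and condition also on the positions of the other marks. Now $\sigma$ is known outside $A$. The marks of $A$ are independent and uniform on their loop, so $\sigma|_A$ is a uniform cyclic permutation of $A$.

Start from $x_0=u$. At step $i$, reveal $\sigma(x_i)$. Stop if it is $u$ or $v$, and otherwise set $x_{i+1}=\tau\sigma(x_i)$. The $x_i$ follow the cycle of $\tau\sigma$ through $u$ without returning to $u$ or meeting $v$. Hence they are distinct, and we eventually stop. If we stop at $v$, then $u,v$ share a cycle.

Condition on the history before step $i$. If $x_i\notin A$, we cannot stop at this step. Suppose $x_i\in A$. The arrows $x_j\to\sigma(x_j)$ already revealed within $A$ do not touch $v$, so they partition $A$ into directed paths, where single points count as paths. One path is $\{v\}$, and a different one ends at $x_i$. The possible values of $\sigma|_A$ correspond bijectively to the cyclic orders of these paths, and they are equally likely. So $\sigma(x_i)$ is uniform among the first points of the paths not containing $x_i$. The mark $v$ is always one of these points, while $u$ may or may not be.

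Thus at every step we are at least as likely to stop at $v$ as at $u$. Summing over $i$, we stop at $v$ with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{count}
Let $\rho$ be a fixed rewiring and let $\tau_1,\dots,\tau_K$ be independent random swaps, with $K\ge1$. Then
\[
\E\,p(\rho\tau_1\cdots\tau_K)\ge\frac14\Bigl(1-\frac{N(\rho)}K\Bigr).
\]
\end{lemma}

\begin{proof}
Put $p_k=\E\,p(\rho\tau_1\cdots\tau_k)$. A new swap splits a loop in two if both of its points lie on that loop, and otherwise merges two loops. So $\tau_{k+1}$ changes the expected number of loops by $2p_k-1$. Lemma~\ref{half}, applied conditionally on $\tau_1,\dots,\tau_k$, gives $p_k\le2p_K$. Hence
\[
0\le\E\,N(\rho\tau_1\cdots\tau_K)=N(\rho)+\sum_{k=0}^{K-1}(2p_k-1)\le N(\rho)+K(4p_K-1).\qedhere
\]
\end{proof}

The last lemma is needed only to go beyond small $\beta$; see the remark at the end of the paper.

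\begin{lemma}\label{few}
Fix integers $k_1,\dots,k_n\ge0$. Let $(H_i,\rho_i)$, $1\le i\le n$, be independent pairs, where $H_i$ consists of $k_i$ independent uniform points of $\Circ$ and $\rho_i$ is any random rewiring that moves only points of $H_i$. Then, for $0<\varepsilon\le1$,
\[
\E\,N(\rho_1\cdots\rho_n)\le\frac1\varepsilon+\varepsilon\sum_{i=1}^nk_i^2 .
\]
\end{lemma}

\begin{proof}
Call a loop, or a piece of a loop, \emph{short} if its length is less than $\varepsilon$. At most $1/\varepsilon$ loops are not short. Add the $\rho_i$ one at a time, starting from the identity, which has no short loop.

The points of $H_i$ cut the existing loops that they hit into pieces, and $\rho_i$ reassembles these pieces into loops. Each short loop so formed contains a short piece. A short piece is either a whole short old loop, or runs from one point of $H_i$ to a different one. For each ordered pair of distinct points of $H_i$, the second lies less than $\varepsilon$ ahead of the first along an old loop with probability at most $\varepsilon$. So the expected number of short loops increases by at most $\varepsilon k_i^2$.
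\end{proof}

\section{Proof of the theorem}

Fix $\beta>0$. Let $\P$ be the joint law of the unconditioned tree and its crosses. Let $Z$ be the number of children of $o$, and put $f(s)=\E s^Z$. For a child $y$ of $o$, let $T_y$ be the subtree formed by $y$ and its descendants, and let $H_y\subset\Circ$ be the set of crosses on $oy$. Loops of $T_y$ are defined ignoring the crosses on $oy$.

Call $y$ a \emph{single child} if $|H_y|=1$. Call it a \emph{swap child} if $|H_y|=2$ and no other edge at $y$ carries a cross. Let $J$ and $K$ be the numbers of single and swap children, and let $Q=\sum_y|H_y|^2$. Given $Z=n$, the law of large numbers gives
\[
\frac Jn\to\beta e^{-\beta},\qquad
\frac Kn\to a:=\tfrac12\beta^2e^{-\beta}f(e^{-\beta})>0,\qquad
\frac Qn\to\beta+\beta^2
\]
in probability as $n\to\infty$. So there is $n_0\ge1$ such that
\begin{equation}\label{lln}
\P\bigl(J\ge\tfrac12\beta e^{-\beta}n\ \text{ and }\ K\ge4\sqrt Q\ \bigm|\ Z=n\bigr)\ge\tfrac12
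\qquad(n\ge n_0).
\end{equation}

Let $h_r$ be the probability that the particle started at $(o,0)$ reaches generation $r$. Then $h_0=1$, and $h_r\downarrow\P(|L_o|=\infty)$ because $T$ is locally finite. We shall bound $h_{r+1}$ from below in terms of $h_r$. Whether the particle reaches a given generation does not depend on the tree beyond that generation. In Steps 1--3 we therefore fix $r\ge0$ and delete all vertices beyond generation $r+1$, so that \emph{all loops are finite}. The types of the children, and hence $J,K,Q$ and $n_0$, are defined before this deletion and do not depend on $r$.

\paragraph{Step 1: the view from the root.}
A particle that crosses from $o$ to $y$ at $t\in H_y$ follows the loop of $T_y$ through $(y,t)$ until it next meets $\{y\}\times H_y$, say at $(y,\rho_y(t))$. It then crosses back to $o$. The map $\rho_y$ cyclically permutes the points of $H_y$ on each loop of $T_y$. Extended by the identity, it is a rewiring, determined by $H_y$ and by $T_y$ with its crosses. Watched only while it is at $o$, the particle follows the rewiring
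\[
\rho=\prod_y\rho_y .
\]
If $y$ is a swap child, $\rho_y$ transposes the two points of $H_y$. If $y$ is a single child with $H_y=\{t_y\}$, then $\rho_y$ is the identity, and the excursion covers the \emph{whole} loop of $T_y$ through $(y,t_y)$.

Let $X$ be the number of single children visited by $L_o$. These are the single children $y$ for which $t_y$ lies on the loop of $\rho$ through $0$.

\paragraph{Step 2: many single children are visited.}
Let $\F$ be generated by the original tree and the number of crosses on each of its edges. Given $\F$, all cross times are independent and uniform. So the pairs $(H_y,\rho_y)$ are independent, and the swap children supply $K$ independent random swaps. Let $\rho_*$ be the product of the other $\rho_y$. Suppose $K\ge1$, so that $Q\ge1$. Lemma~\ref{few} with $\varepsilon=Q^{-1/2}$ gives $\E[N(\rho_*)\mid\F]\le2\sqrt Q$. Lemma~\ref{count}, applied conditionally on $\rho_*$, then gives
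\begin{equation}\label{local}
\E[p(\rho)\mid\F]\ge\frac14\Bigl(1-\frac{2\sqrt Q}K\Bigr).
\end{equation}
Given $\F$, the time $t_y$ of a single child is uniform and independent of $\rho$, and the law of $\rho$ is rotation invariant. Therefore $\E[X\mid\F]=J\,\E[p(\rho)\mid\F]$. On the event in \eqref{lln} we have $K\ge1$, and the right side of \eqref{local} is at least $1/8$. With $c=\beta e^{-\beta}/32$, it follows that
\begin{equation}\label{linear}
\E[X\mid Z=n]\ge cn\qquad(n\ge n_0).
\end{equation}

\paragraph{Step 3: the recursion.}
Now condition instead on $Z$, on all the $H_y$, and on the subtrees, with their crosses, of the children that are not single. This determines $\rho$ and the set of visited single children. The subtrees of the single children, with their crosses, are still independent and have their original law. By Step~1 and rotation invariance, each visited single child leads the particle to generation $r+1$ with probability $h_r$, independently of the others. Hence
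\[
h_{r+1}\ge\E\bigl[1-(1-h_r)^X\bigr],
\]
where $0^0=1$. For $0\le X\le n$ and $h\in[0,1]$, concavity in $X$ gives $1-(1-h)^X\ge\frac Xn\bigl(1-(1-h)^n\bigr)$. So \eqref{linear} yields
\[
h_{r+1}\ge\varphi(h_r),\qquad\text{where}\quad
\varphi(h)=c\,\E\bigl[\bigl(1-(1-h)^Z\bigr)\mathbf 1_{\{Z\ge n_0\}}\bigr].
\]
The function $\varphi$ is increasing and does not depend on $r$. By monotone convergence,
\[
\lim_{h\downarrow0}\frac{\varphi(h)}h=c\,\E\bigl[Z\mathbf 1_{\{Z\ge n_0\}}\bigr]=\infty .
\]
Choose $\delta\in(0,1)$ with $\varphi(\delta)\ge\delta$. By induction $h_r\ge\delta$ for all $r$, and so $\P(|L_o|=\infty)\ge\delta>0$.

\paragraph{Step 4: almost every infinite tree.}
Return to the full tree. Put $\theta(T)=\P_{T,\beta}(|L_o|=\infty)$ and $q=\P(\theta(T)=0)$. Let $\xi$ be the extinction probability. Finite trees have $\theta=0$, so Step~3 gives $\xi\le q<1$.

Fix $T$ and a child $y$ of $o$. With probability $\beta e^{-\beta Z}$, the edges at $o$ carry exactly one cross in total, and it lies on $oy$. If its time is $t$, the particle from $(o,0)$ jumps to $(y,t)$ and follows the loop of $T_y$ through that point. If that loop is infinite, the particle follows it forever. By rotation invariance,
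\[
\theta(T)\ge\beta e^{-\beta Z}\,\theta(T_y).
\]
Thus $\theta(T)=0$ forces $\theta(T_y)=0$ for every child $y$, and so $q\le f(q)$. But $f$ is strictly convex and fixes $\xi$ and $1$, so $f(s)<s$ on $(\xi,1)$. Hence $q=\xi$, which says that $\theta(T)>0$ for almost every infinite $T$.

Applying this with $\beta=1,\frac12,\frac13,\dots$ gives $\beta_c^{\rm loop}(T)=0$, and therefore $\beta_c^{\rm link}(T)=0$, for almost every infinite $T$. \qed

\begin{remark}
For small $\beta$, the case treated in \cite{KLM2}, Lemma~\ref{few} can be omitted. Let $B$ be the sum of $|H_y|$ over the children that are neither single nor swap children. Then $\rho_*$ moves at most $B$ points, so $N(\rho_*)\le B+1$. Given $Z=n$, we have $B/n\to b:=\beta(1-e^{-\beta})-2a$ in probability, and $b/a\to0$ as $\beta\downarrow0$. For small $\beta$ we may therefore replace the condition $K\ge4\sqrt Q$ in \eqref{lln} by $K\ge2(B+1)$. Lemma~\ref{count} then gives \eqref{linear} directly.
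\end{remark}

\begin{thebibliography}{99}\small

\bibitem{A} O.~Angel, Random infinite permutations and the cyclic time random walk, \emph{Discrete Math. Theor. Comput. Sci. Proc.} AC (2003), 9--16.

\bibitem{B} N.~Berestycki, Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles, \emph{Electron. J. Probab.} 16 (2011). arXiv:1004.3530.

\bibitem{BDMS} O.~Bernardi, R.~R.~X.~Du, A.~H.~Morales and R.~P.~Stanley, Separation probabilities for products of permutations, \emph{Combin. Probab. Comput.} 23 (2014). arXiv:1202.6471.

\bibitem{BEL} V.~Betz, J.~Ehlert and B.~Lees, Phase transition for loop representations of quantum spin systems on trees, \emph{J. Math. Phys.} 59 (2018), 113302. arXiv:1804.00860.

\bibitem{BELR} V.~Betz, J.~Ehlert, B.~Lees and L.~Roth, Sharp phase transition for random loop models on trees, \emph{Electron. J. Probab.} 26 (2021). arXiv:1812.03937.

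\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, Universality for random surfaces in unconstrained genus, \emph{Electron. J. Combin.} 26 (2019).

\bibitem{KLM1} A.~Klippel, B.~Lees and C.~M\"onch, Loop vs.\ Bernoulli percolation on trees: strict inequality of critical values, arXiv:2503.03319.

\bibitem{KLM2} A.~Klippel, B.~Lees and C.~M\"onch, Infinite-mean Galton--Watson trees have zero random-interchange threshold, arXiv:2610.08149.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{P} R.~Poudevigne, Macroscopic cycles for the interchange and quantum Heisenberg models on random regular graphs, arXiv:2209.13370.

\bibitem{S} O.~Schramm, Compositions of random transpositions, \emph{Israel J. Math.} 147 (2005), 221--243. arXiv:math/0404356.

\end{thebibliography}
\end{document}
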